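# The Boundary Value Problem Equivalent to the Quantum Stochastic Differential Equation Is Solved by Ordered Exponential Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chebotarev's theorem that the Hudson–Parthasarathy equation is the interaction representation of a Schrödinger equation in the Fock space with a jump condition at the origin. We write down solutions of the boundary value problem whose initial values form a total set. Essential self-adjointness, the stochastic equation, and the convergence of the regularized evolutions all follow from these solutions. The equivalence is proved at once for the unbounded commuting coefficients of the original theorem and for bounded noncommuting coefficients.

**Key words:** quantum stochastic differential equation, boundary value problem, essential self-adjointness, ordered exponential vector, master equation.

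## §1. Introduction

The Hudson–Parthasarathy equation [1] describes an open quantum system together with its environment, and averaging over the environment gives the Lindblad equation [2]. Its solution, composed with the time shift, is a unitary group. The Hamiltonian of this group cannot be read off from the equation, since the interaction is concentrated at one point and determines the domain of the operator.

Chebotarev [3] found the Hamiltonian for commuting, possibly unbounded, coefficients. He computed the limit of a family of regularized evolutions, examined the jumps in the Fock components of its resolvent, and arrived at a symmetric boundary value problem [3, Theorem 4.1]. Gregoratti [4] treated bounded noncommuting coefficients. Starting from the stochastic evolution, he found an essentially self-adjoint restriction of its generator to a domain of Sobolev type. Von Waldenfels obtained this result by kernel calculus [5], and later by white noise calculus and the resolvent [6]. A class of unbounded noncommuting coefficients was studied in [7]. The boundary condition was derived from extension theory in [8], and graph limits of regularized Hamiltonians were considered in [9].

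The proofs in [3–6] construct the group first and then investigate its generator. Here we begin with the boundary value problem and solve it by a formula. Verifying the formula takes two boundary values and one derivative. Self-adjointness follows because a symmetric equation has no growing solutions, and the stochastic equation reduces to an ordinary differential equation. No resolvent is computed, and no kernel calculus is used. Existence, unitarity, and the cocycle property of the stochastic evolution are consequences of the proof, which occupies §§3 and 4. In §5 we also reprove the limit theorem by which the group was introduced in [3], so that no result of that paper is assumed. Unbounded noncommuting coefficients are covered only when they are direct sums of bounded ones.

Several ingredients are known. The operator, the boundary condition, and the integration by parts come from [3]. The closest earlier work is [4], for whose content we rely mainly on the accounts in [6, 8, 9]. Exponential vectors with operator-valued arguments ("pseudo-exponential vectors") serve in [4, 9] as a supply of elements of the domain. In physics, ordered products of this kind are called continuous matrix product states, and their gauge transformations are standard [10]. The test for self-adjointness is the argument of Nelson's invariant domain theorem [11, Theorem VIII.10], and §5 follows the strategy of [9]. Our contribution is the family of exact solutions in Lemma 3.2 and the reduction of the theorem to it.

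The idea is easiest to see when the coefficients are numbers, so we look at this case first.

## §2. A model problem with scalar coefficients

Let $W,L,G\in\mathbb C$, $|W|=1$, and $G+\overline G=|L|^2$. The problem in question is
$$
\dot\Phi=-(G+\partial+\overline LWa_-)\Phi,\qquad a_+\Phi=Wa_-\Phi+L\Phi .
$$
Here $\partial$ is the sum of the partial derivatives of a Fock component, and $a_\pm$ sets one of its arguments equal to $\pm0$. The coherent vector $\psi(v)=\{v(\tau_1)\cdots v(\tau_n)\}$ satisfies the boundary condition exactly when
$$
v(+0)=Wv(-0)+L. \tag{2.1}
$$
Transport along characteristics suggests the solution
$$
\exp\Bigl\{-tG-\overline LW\int_0^t v(-s)\,ds\Bigr\}\,\psi(v_t),\qquad
v_t(x)=\begin{cases}Wv(x-t)+L,&0<x<t,\\ v(x-t)&\text{otherwise.}\end{cases}
$$
If $v$ is smooth across the origin, then $v_t$ generally has a jump at the moving point $x=t$, and this vector is not differentiable in $t$. If instead $v$ satisfies (2.1), the moving jump disappears and $v_t$ satisfies (2.1) again. Moreover, (2.1) can be arranged by an arbitrarily small change of $v$ in $L_2(\mathbb R)$.

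For operator coefficients we make the same construction, keeping the factors in order.

## §3. Explicit solutions of the boundary value problem in the Fock space

Let $\mathcal H$ be a separable Hilbert space, with inner product linear in the second argument. The space $\mathbf h=\mathcal H\otimes\Gamma^S(L_2(\mathbb R))$ consists of the sequences $\Phi=\{\Phi_n\}$ of symmetric functions $\Phi_n\colon\mathbb R^n\to\mathcal H$ with $\|\Phi\|^2=\sum_n\|\Phi_n\|_{L_2}^2/n!<\infty$. We work in the variable Fourier dual to the frequency, so the free evolution is $J_t\psi(v)=\psi(v(\cdot-t))$. An operator in $\mathcal H$ and its tensor product with the identity are denoted by the same letter.

We assume that $\mathcal H=\bigoplus_j\mathcal H_j$ and that $W$, $L$, and $G$ are orthogonal direct sums, with maximal domains, of bounded operators in $\mathcal H_j$ such that
$$
W_j\ \text{is unitary},\qquad G_j+G_j^*=L_j^*L_j. \tag{3.1}
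$$
Summation over $j$ shows that $\operatorname{dom}G\subseteq\operatorname{dom}L$ and that $2\operatorname{Re}(\Phi,G\Phi)=\|L\Phi\|^2$ on $\operatorname{dom}G$.

A single summand gives the general bounded case. In [3], one is given self-adjoint operators $H_0,K$ and a normal operator $R$ with a joint spectral measure, and the coefficients are the following functions of them:
$$
W=\frac{2+iK}{2-iK},\qquad L=\frac{2iR}{2-iK},\qquad
G=-iH_0+\frac{R^*R}{2-iK}=i\Bigl(\frac14L^*KL-H_0\Bigr)+\frac12L^*L. \tag{3.2}
$$
They satisfy (3.1), with $\mathcal H_j$ the spectral subspace on which $j-1\le|H_0|+|K|+|R|<j$.

Write $\tau+s=(\tau_1+s,\dots,\tau_n+s)$. We call $\Phi\in\mathbf h$ *regular* if two conditions hold. First, for every $n\ge1$ and almost every $\tau$, the function $s\mapsto\Phi_n(\tau+s)$ belongs to $W_2^1(\mathbb R\setminus\{-\tau_1,\dots,-\tau_n\};\mathcal H)$. Second, the sequences
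$$
(\partial\Phi)_n(\tau)=\frac d{ds}\Phi_n(\tau+s)\Big|_{s=0},\qquad
(a_\pm\Phi)_n(\tau)=\lim_{s\to\pm0}\Phi_{n+1}(s,\tau+s),
$$
computed from the piecewise continuous representatives on these lines, belong to $\mathbf h$. Here $(\partial\Phi)_0=0$. Components of class $W_2^1$ in each orthant satisfy the first condition, and for them $a_\pm$ are the usual traces, denoted by $A(\delta_\pm)$ in [3].

Let $\mathcal D$ be the space of regular vectors $\Phi\in\operatorname{dom}G$ such that $a_-\Phi\in\operatorname{dom}L^*W$ and
$$
a_+\Phi=Wa_-\Phi+L\Phi. \tag{3.3}
$$
This is the jump condition (4.4) of [3]. On $\mathcal D$ we define
$$
\widehat H=iG+i\partial+iL^*Wa_-. \tag{3.4}
$$

**Lemma 3.1.** *For all $\Phi,\Psi\in\mathcal D$, one has $(\Psi,\widehat H\Phi)=(\widehat H\Psi,\Phi)$.*

*Proof.* Let $\Phi\in\mathcal D$. On almost every line $s\mapsto\tau+s$, the integral of the derivative of $\|\Phi_n\|_{\mathcal H}^2$ equals the sum, over the $n$ crossings of the hyperplanes $\tau_k=0$, of the left limit minus the right limit. Now integrate over the lines. The map $(\sigma,s)\mapsto\sigma+s$ from $\{\sigma_k=0\}\times\mathbb R$ onto $\mathbb R^n$ preserves measure. By symmetry, each crossing therefore contributes $\|(a_-\Phi)_{n-1}\|_{L_2}^2-\|(a_+\Phi)_{n-1}\|_{L_2}^2$. Dividing by $n!$ and summing, we get
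$$
2\operatorname{Re}(\Phi,\partial\Phi)=\|a_-\Phi\|^2-\|a_+\Phi\|^2 .
$$
Since $W$ is unitary, it follows that
$$
2\operatorname{Re}(\Phi,i\widehat H\Phi)=\|a_+\Phi\|^2-\|Wa_-\Phi+L\Phi\|^2=0 .
$$
Polarization completes the proof. ∎

To construct solutions, we fix a summand $\mathcal H_j$, on which all coefficients are bounded. For $h\in\mathcal H_j$ and $F$ in the Bochner space $L_2(\mathbb R;\mathcal B(\mathcal H_j))$, define the *ordered exponential vector* $\psi(F,h)$ by
$$
\psi(F,h)_n(\tau)=F(\tau_1)F(\tau_2)\cdots F(\tau_n)h,\qquad \tau_1<\dots<\tau_n,
$$
extended symmetrically. For a scalar function $v$, we have $\psi(v,h)=h\otimes\psi(v)$.

Let $\psi'(F,h)[X]$ be obtained by replacing one factor $F$ at a time by $X$ and summing. The $n$th components of $\psi(F,h)$ and $\psi'(F,h)[X]$ have norms in $\mathbf h$ at most $\|F\|^n\|h\|/\sqrt{n!}$ and $n\|X\|\,\|F\|^{n-1}\|h\|/\sqrt{n!}$, respectively. Hence $F\mapsto\psi(F,h)$ is continuously differentiable on $L_2$, with derivative $\psi'$.

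Suppose that $F\in W_2^1(\mathbb R\setminus\{0\};\mathcal B(\mathcal H_j))$ and that *$F(x)$ is scalar for $x<0$*. Then $\psi(F,h)$ is regular, and
$$
\partial\psi(F,h)=\psi'(F,h)[F'],\qquad a_\pm\psi(F,h)=F(\pm0)\,\psi(F,h), \tag{3.5}
$$
where $F'$ is the derivative away from the origin. The first identity holds because a common shift preserves the order of the arguments. The second holds because all factors to the left of $F(\pm0)$ are scalar.

Now take compactly supported scalar functions $v,\chi\in C^1(\mathbb R)$ with $\chi(0)=1$. Let $T_t$ be the invertible operators in $\mathcal H_j$ determined by
$$
\dot T_t=-\bigl(G+v(-t)L^*W\bigr)T_t,\qquad T_0=I,
$$
and put
$$
V(y)=\begin{cases}T_{-y}^{-1}\bigl(v(y)W+L\bigr)T_{-y},&y\le0,\\[2pt]
v(y)+\chi(y)\bigl(v(0)(W-I)+L\bigr),&y\ge0,\end{cases}
\qquad
F_t(x)=\begin{cases}v(x-t),&x<0,\\ V(x-t),&x>0.\end{cases}
$$
Both expressions for $V(0)$ equal $v(0)W+L$. Thus $V$ is continuous and piecewise $C^1$.

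**Lemma 3.2 (explicit solutions).** *For $t\ge0$, the vectors*
$$
\Phi_t=T_t\,\psi(F_t,h) \tag{3.6}
$$
*belong to $\mathcal D$ and satisfy $\dot\Phi_t=i\widehat H\Phi_t$, the derivative being taken in norm. As $j,h,v,\chi$ vary, the initial vectors $\Phi_0$ form a total set in $\mathbf h$.*

*Proof.* By (3.5), $\Phi_t$ is regular, and
$$
a_-\Phi_t=v(-t)\Phi_t,\qquad a_+\Phi_t=T_tV(-t)\psi(F_t,h)=\bigl(v(-t)W+L\bigr)\Phi_t .
$$
This gives (3.3). On a bounded time interval, the functions $F_t$ have a common compact support and are uniformly Lipschitz in $t$. By dominated convergence, $\dot F_t=-F_t'$ in $L_2$. Therefore
$$
\dot\Phi_t=-\bigl(G+v(-t)L^*W\bigr)\Phi_t-T_t\psi'(F_t,h)[F_t']=-(G+L^*Wa_-+\partial)\Phi_t=i\widehat H\Phi_t .
$$
Finally, as $\|\chi\|_{L_2}\to0$, we have $F_0\to v$ in $L_2$, and so $\Phi_0\to h\otimes\psi(v)$. These limits form a total set. ∎

## §4. Self-adjointness and the interaction representation

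Let $\mathcal C\subseteq\mathcal D$ be the linear span of all the vectors (3.6). By Lemmas 3.1 and 3.2, $\widehat H$ is densely defined and symmetric, and $\|\Phi_t\|$ is constant.

Suppose that $\Psi\perp(\widehat H+i)\mathcal C$. Then
$$
\frac d{dt}(\Psi,\Phi_t)=(\Psi,i\widehat H\Phi_t)=(\Psi,\Phi_t).
$$
The function $(\Psi,\Phi_t)=e^t(\Psi,\Phi_0)$ is bounded for $t\ge0$, so $(\Psi,\Phi_0)=0$. By totality, $\Psi=0$. Thus $(\widehat H+i)\mathcal C$ is dense.

The opposite sign is handled by the reflection $(\Theta\Phi)_n(\tau)=\Phi_n(-\tau)$, which interchanges $a_+$ and $a_-$ and changes the sign of $\partial$. The coefficients $W^*$, $-W^*L$, $G^*$ also satisfy (3.1). Let $\widehat H^\sharp$ and $\mathcal C^\sharp$ correspond to them. For $\Phi\in\mathcal C^\sharp$, the boundary condition reads $a_-\Phi=Wa_+\Phi+L\Phi$. Hence $\Theta\Phi\in\mathcal D$ and
$$
i\widehat H^\sharp\Phi=(-G^*-\partial+L^*a_-)\Phi=(G-\partial+L^*Wa_+)\Phi=-i\Theta\widehat H\Theta\Phi .
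$$
Consequently, $(\widehat H-i)\Theta\mathcal C^\sharp=\Theta(\widehat H^\sharp+i)\mathcal C^\sharp$ is dense as well.

Both deficiency indices of $\widehat H$ vanish, so its closure $\mathbf H$ is self-adjoint. Since $(\mathbf H+i)\mathcal C$ is dense, $\mathcal C$ is a core for $\mathbf H$. Put $U_t=e^{it\mathbf H}$. The vector $U_{-t}\Phi_t$ has zero derivative, and hence $U_t\Phi_0=\Phi_t$.

It remains to identify $u_t=U_tJ_t^*$, $t\ge0$. Fix $t$ and a compactly supported $w\in C^1(\mathbb R)$, and take $v=w(\cdot+t)$. Define operators $S_x$ in $\mathcal H_j$ by
$$
\frac d{dx}S_x=-S_x\bigl(G+w(x)L^*W\bigr),\qquad S_0=I .
$$
The product $S_xT_{t-x}$ has zero derivative in $x$, so $S_xT_{t-x}=T_t=S_t$ for $0\le x\le t$. Let $\|\chi\|_{L_2}\to0$ in $U_t\Phi_0=\Phi_t$, and use the identity $T\psi(F,h)=\psi(TFT^{-1},Th)$. We obtain
$$
u_t\,h\otimes\psi(w)=\psi(N_t,S_th),\qquad
N_t(x)=\begin{cases}S_x\bigl(w(x)W+L\bigr)S_x^{-1},&0<x<t,\\ w(x)&\text{otherwise.}\end{cases} \tag{4.1}
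$$
By Gronwall's inequality, $S_x$ and $S_x^{-1}$ depend continuously on $w\in L_2(\mathbb R)$, uniformly on $[0,t]$. So (4.1) holds for all $w\in L_2(\mathbb R)$. It shows that $u_t$ is adapted, that is, acts only on the factor $\mathcal H\otimes\Gamma^S(L_2(0,t))$.

For $f\in L_2(\mathbb R)$, formula (4.1) gives
$$
\bigl(g\otimes\psi(f),u_t\,h\otimes\psi(w)\bigr)=(g,X_th),\qquad
X_t=\exp\Bigl\{\int_{\mathbb R\setminus(0,t)}\overline fw\,dx\Bigr\}\,Y_tS_t,
$$
where
$$
Y_t=I+\sum_{n\ge1}\int_{0<\tau_1<\dots<\tau_n<t}(\overline fN_t)(\tau_1)\cdots(\overline fN_t)(\tau_n)\,d\tau .
$$
This is the iteration series for the equation $\dot Y_t=Y_t\,\overline{f(t)}\,S_t(w(t)W+L)S_t^{-1}$. By the product rule, $X_t$ is the absolutely continuous solution of
$$
\dot X_t=X_t\bigl(-G+\overline{f(t)}L-w(t)L^*W+\overline{f(t)}w(t)(W-I)\bigr),\qquad X_0=e^{(f,w)}I. \tag{4.2}
$$
Equation (4.2) is precisely the weak form [1, 3] of the quantum stochastic differential equation
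$$
du_t=u_t\bigl(-G\,dt+L\,dA^+_t-L^*W\,dA_t+(W-I)\,d\Lambda_t\bigr),\qquad u_0=I. \tag{4.3}
$$
Summation over $j$ extends the integrated form of (4.2) to all $h\in\operatorname{dom}G\cap\operatorname{dom}L^*W$. On each $\mathcal H_j$, (4.2) is a linear equation whose coefficient is locally integrable in norm. Its solution is therefore unique, and $u_t$ is the only strongly continuous family of bounded operators satisfying (4.3).

Finally, consider the coefficients (3.2). The domain $\mathcal D_{W,L}$ of the operator in [3] consists of the vectors in $\operatorname{dom}G\otimes\Gamma^S(W_2^1(\mathbb R\setminus\{0\}))$ that satisfy (3.3) and on which the terms of (3.4) are defined. In this case the values of $F_t$ commute, so the ordering can be dropped. The $n$th component of $\psi(F_t,h)$ then has norm at most $\|F_t\|_{W_2^1}^n\|h\|$ in $\mathcal H_j\otimes W_2^1(\mathbb R\setminus\{0\})^{\otimes n}$. Hence $\mathcal C\subseteq\mathcal D_{W,L}\subseteq\mathcal D$. Also, $N_t=wW+L$ on $(0,t)$ and $S_t=\exp\{-tG-L^*W\int_0^tw\,dx\}$, so (4.1) becomes formula (3.5) of [3].

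We have established the main result.

**Theorem 4.1.** *Under assumption (3.1), the operator*
$$
\widehat H=iG+i\partial+iL^*Wa_-
$$
*with the boundary condition $a_+\Phi=Wa_-\Phi+L\Phi$ is symmetric on $\mathcal D$ and essentially self-adjoint on every subspace between $\mathcal C$ and $\mathcal D$. Its closure generates the unitary group $U_t$ given for $t\ge0$ by $U_t=u_tJ_t$, where $u_t$ is the unique solution of (4.3). In particular, for the possibly unbounded coefficients (3.2), $\widehat H$ is essentially self-adjoint on $\mathcal D_{W,L}$, and $U_t$ is the group considered in [3].*

Several noise channels require only a change of notation. Then $W=\{W_{lm}\}$ is a unitary operator matrix, while $L$, $F$, $v$, and $a_\pm$ are columns. The components of $\psi(F,h)$ are $F_{l_1}(\tau_1)\cdots F_{l_n}(\tau_n)h$, and $\|F(x)\|$ is the norm of the column. The expressions $vW+L$ and $vL^*W$ become $\sum_mW_{lm}v_m+L_l$ and $\sum_{l,m}L_l^*W_{lm}v_m$.

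## §5. The strong limit of the regularized evolutions

We now show that, for the coefficients (3.2), $U_t$ is the limit by which the group was defined in [3]. Let $p,q\in L_1\cap L_2(\mathbb R)$ be even nonnegative functions with unit integral. The Fourier transforms of the form factors in [3] have these properties. Put $p_\alpha(x)=\alpha^{-1}p(x/\alpha)$, define $q_\alpha$ in the same way, and consider
$$
\mathbf H_\alpha=H_0+\widehat E+KA^+(q_\alpha)A(q_\alpha)+RA^+(p_\alpha)+R^*A(p_\alpha),\qquad e^{it\widehat E}=J_t .
$$
This expression is defined on the vectors of each $\mathcal H_j\otimes\Gamma^S$ that lie in the domains of $\widehat E$ and of the number operator. The argument applies to any self-adjoint extension of it.

Let $\mathcal A$ be the commutative unital $C^*$-algebra generated by $H_0,K,R$ on $\mathcal H_j$, and write $(p,F)=\int pF\,dx$. For $\mathcal A$-valued $F$, we have $A(p)\psi(F,h)=(p,F)\psi(F,h)$ and $A^+(p)\psi(F,h)=\psi'(F,h)[p]$. Hence, for $F\in W_2^1(\mathbb R;\mathcal A)$,
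$$
i\mathbf H_\alpha\psi(F,h)=i\bigl(H_0+R^*(p_\alpha,F)\bigr)\psi(F,h)-\psi'(F,h)\bigl[F'-iK(q_\alpha,F)q_\alpha-iRp_\alpha\bigr]. \tag{5.1}
$$

Each vector (3.6) has the form $\Phi=\psi(F,h)$, where $F\in W_2^1(\mathbb R\setminus\{0\};\mathcal A)$ and $F(+0)=WF(-0)+L$. Put $M=(2-iK)^{-1}(2F(-0)+iR)$. By (3.2),
$$
F(+0)-F(-0)=i(KM+R),\qquad i(H_0+R^*M)=-G-L^*WF(-0). \tag{5.2}
$$
Let $\eta(x)=e^{-x}$ for $x>0$ and $\eta(x)=0$ for $x<0$. Then $C=F-i(KM+R)\eta$ belongs to $W_2^1(\mathbb R;\mathcal A)$, and $C(0)=F(-0)$. We smooth the jump by setting
$$
F^\alpha=C+i(KM_\alpha q_\alpha+Rp_\alpha)*\eta ,
$$
where $M_\alpha\in\mathcal A$ is chosen so that $(q_\alpha,F^\alpha)=M_\alpha$. This requirement is the equation
$$
\bigl(I-i(q_\alpha,q_\alpha*\eta)K\bigr)M_\alpha=(q_\alpha,C)+i(q_\alpha,p_\alpha*\eta)R,
$$
which is solvable because $(q_\alpha,q_\alpha*\eta)$ is real.

Since $p$ and $q$ are even,
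$$
(p_\alpha,q_\alpha*\eta)=\iint_{x>y}p(x)q(y)e^{-\alpha(x-y)}\,dx\,dy\to\frac12\qquad(\alpha\to+0),
$$
and the same holds for the other three pairs. It follows that $M_\alpha\to M$, that $F^\alpha\to F$ in $L_2$, and that
$$
(p_\alpha,F^\alpha)\to F(-0)+\tfrac i2(KM+R)=M .
$$
Because $(p*\eta)'=p-p*\eta$, the singular terms in (5.1) cancel exactly:
$$
(F^\alpha)'-iKM_\alpha q_\alpha-iRp_\alpha=C'-(F^\alpha-C)\to C'-(F-C)=F'\quad\text{in }L_2 .
$$
By (5.1), (5.2), and (3.5), the vectors $\Phi^\alpha=\psi(F^\alpha,h)$ satisfy $\Phi^\alpha\to\Phi$ and $\mathbf H_\alpha\Phi^\alpha\to\mathbf H\Phi$.

The Trotter–Kato theorem [12, Theorem 3.17] states that if $\mathbf H_\alpha$ and $\mathbf H$ are self-adjoint and every vector in a core of $\mathbf H$ admits such an approximation, then $e^{it\mathbf H_\alpha}\to e^{it\mathbf H}$ strongly, uniformly on bounded time intervals. Applying it to the core $\mathcal C$, we recover Theorem 3.2 of [3].

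**Theorem 5.1.** *For the coefficients (3.2), $e^{it\mathbf H_\alpha}\to U_t$ strongly as $\alpha\to+0$, uniformly on bounded time intervals. Consequently, $e^{it\mathbf H_\alpha}J_t^*$ converges strongly to the solution of (4.3) for each $t\ge0$.*

## §6. The master equation

The reduced dynamics can also be read off from (4.1). For $B\in\mathcal B(\mathcal H)$, define $P_t(B)$ by
$$
(g,P_t(B)h)=\bigl(U_t\,g\otimes\psi(0),\,BU_t\,h\otimes\psi(0)\bigr).
$$
Let $g$ and $h$ lie in a finite sum of the spaces $\mathcal H_j$. By (4.1) with $w=0$, the components of $U_t\,h\otimes\psi(0)$ are supported in $[0,t]^n$ and equal
$$
e^{-\tau_1G}Le^{-(\tau_2-\tau_1)G}\cdots Le^{-(t-\tau_n)G}h,\qquad 0<\tau_1<\dots<\tau_n<t .
$$
Integrating over $s=\tau_n$ last, we find
$$
(g,P_t(B)h)=(e^{-tG}g,Be^{-tG}h)+\int_0^t\bigl(Le^{-(t-s)G}g,\,P_s(B)Le^{-(t-s)G}h\bigr)\,ds .
$$
Differentiation gives the Lindblad equation
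$$
\frac d{dt}(g,P_t(B)h)=-(Gg,P_t(B)h)-(g,P_t(B)Gh)+(Lg,P_t(B)Lh).
$$
Its integrated form extends by closure to all $g,h\in\operatorname{dom}G$. Since $U_t$ is unitary, $P_t(I)=I$.

## References

1. R. L. Hudson and K. R. Parthasarathy, "Quantum Ito's formula and stochastic evolutions," *Comm. Math. Phys.*, **93**, 301–323 (1984).
2. G. Lindblad, "On the generators of quantum dynamical semigroups," *Comm. Math. Phys.*, **48**, 119–130 (1976).
3. A. M. Chebotarev, "The quantum stochastic differential equation is unitarily equivalent to a symmetric boundary value problem for the Schrödinger equation," *Math. Notes*, **61**, No. 4, 510–518 (1997); arXiv:funct-an/9706006.
4. M. Gregoratti, "The Hamiltonian operator associated with some quantum stochastic evolutions," *Comm. Math. Phys.*, **222**, 181–200 (2001).
5. W. von Waldenfels, "Symmetric differentiation and Hamiltonian of a quantum stochastic process," *Infin. Dimens. Anal. Quantum Probab. Relat. Top.*, **8** (2005).
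6. W. von Waldenfels, "White noise calculus and Hamiltonian of a quantum stochastic process," arXiv:0806.3636.
7. R. Quezada Batalla and O. González-Gaxiola, "On the Hamiltonian of a class of quantum stochastic processes," *Math. Notes*, **81**, No. 6, 734–752 (2007).
8. J. Gough, "The Chebotarev–Gregoratti Hamiltonian as singular perturbation of a nonsemibounded operator," arXiv:0804.2146.
9. L. Bouten, R. Gohm, J. Gough, and H. Nurdin, "A Trotter–Kato theorem for quantum Markov limits," arXiv:1409.2260.
10. J. Haegeman, J. I. Cirac, T. J. Osborne, and F. Verstraete, "Calculus of continuous matrix product states," arXiv:1211.3935.
11. M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I, Academic Press, New York (1980).
12. E. B. Davies, *One-Parameter Semigroups*, Academic Press, London (1980).
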